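# Planar Riemann shocks of scalar balance laws: asymptotic stability uniformly in the viscosity, in every dimension and for quasilinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blochas and Rodrigues proved that stable Riemann shocks of scalar balance laws are asymptotically stable uniformly in the viscosity, in dimension one and for linear diffusion. They left the quasilinear and multidimensional cases open. We settle both, for nonlocalized perturbations. In dimension one we keep their exponential rate, and we also prove stability under perturbations that are small only in $L^\infty$. In higher dimensions the solution converges, uniformly in the viscosity, to a front whose profile is selected by its local slope. The rate is first exponential and then algebraic. It is optimal apart from a logarithmic factor in the transition between these regimes.

## 1. Introduction

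### 1.1. Setting

We study
$$\partial_tu+\operatorname{div}f(u)=\varepsilon\operatorname{div}(b(u)\nabla u)+g(u),\qquad x=(x_1,y)\in\mathbb R\times\mathbb R^{d-1},\tag{1.1}$$
where $d\ge1$, the functions $f,g,b$ are smooth, and $b(u)$ is a symmetric positive definite matrix.

Consider a planar Riemann shock of the inviscid equation, with left state $u_-$ and right state $u_+$. As in [BR], we assume that it is strictly entropic and spectrally stable. We may change $u$ into $-u$, pass to a moving frame and add a constant to $f$. The assumptions then read
$$\begin{gathered}u_+<u_-,\qquad f(u_\pm)=0,\qquad f_1<0\ \text{on }(u_+,u_-),\qquad f_1'(u_-)>0>f_1'(u_+),\\ g(u_\pm)=0,\qquad g'(u_\pm)<0.\end{gathered}\tag{H}$$
Put $\omega=\min_\pm|g'(u_\pm)|$ and $\kappa_\pm=|f_1'(u_\pm)|/b_{11}(u_\pm)$. Fix any $\theta\in(0,\min_\pm\kappa_\pm)$.

For small $\varepsilon$ and small $p\in\mathbb R^{d-1}$, Lemma 2.1 gives planar waves $U_{\varepsilon,p}\big((x_1-p\cdot y-s_\varepsilon(p)t)/\varepsilon\big)$. With $\nu=(1,-p)$, their profiles and speeds solve
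$$\big(\nu\cdot b(U)\nu\,U'\big)'-(\nu\cdot f(U))'+sU'+\varepsilon g(U)=0,\quad U(\pm\infty)=u_\pm,\quad U(0)=\tfrac{u_++u_-}2.\tag{1.2}$$
We use the multiscale norm of [BR], in the equivalent form
$$\|v\|_{(\varepsilon)}=\|v\|_\infty+\sup_x\frac{|\nabla v(x)|}{1+\varepsilon^{-1}e^{-\theta|x_1|/\varepsilon}}.$$

### 1.2. Previous results

To my knowledge, the best stability result for (1.1) that is uniform in both time and viscosity is that of Blochas and Rodrigues [BR]. They take $d=1$, $b=1$ and $\theta$ small. For data $U_{\varepsilon,0}(\cdot/\varepsilon)+v_0$ with $\|v_0\|_{(\varepsilon)}$ small, they construct a phase $\Psi$ such that
$$\|u(t,\cdot+\Psi(t))-U_{\varepsilon,0}(\cdot/\varepsilon)\|_{(\varepsilon)}+|\Psi'(t)-s_\varepsilon(0)|\le C\|v_0\|_{(\varepsilon)}e^{-\omega t},$$
with all constants independent of small $\varepsilon$. In [BR, §1.3] they leave quasilinear diffusion and higher dimensions as the two most natural open extensions.

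The following results concern related problems.

* For $\varepsilon=0$, Duchêne and Rodrigues [DR] treat every dimension, and the limiting shock may be nonplanar. Faye and Rodrigues [FR] treat inviscid systems.
* At fixed diffusion, planar shocks of conservation laws are studied in [G, HZ, KVW]. De Rijk and van Winden [RW] prove Lyapunov stability of planar reaction-diffusion fronts under nonlocalized perturbations.
* For conservation laws, multidimensional inviscid limits are obtained on finite time intervals in [GMWZ], and by relative entropy for the Burgers equation in [CCVW].

### 1.3. New results

Define
$$r_\varepsilon(t)=e^{-\omega t}\quad(d=1),\qquad r_\varepsilon(t)=\left(\frac{\varepsilon}{(1+\varepsilon t)\log(1+\varepsilon e^{2\omega t})}\right)^{1/2}\quad(d\ge2).$$

**Theorem 1.** *Assume (H). There are $\varepsilon_0,\delta_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and let $v_0\in W^{1,\infty}(\mathbb R^d)$ satisfy $\delta:=\|v_0\|_{(\varepsilon)}\le\delta_0$. Then the solution of (1.1) with data $U_{\varepsilon,0}(x_1/\varepsilon)+v_0$ is global. There is a smooth phase $\Psi(t,y)$ with $\Psi(0,\cdot)=0$ such that, for all $t\ge0$,*
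$$\big\|u(t,x_1+\Psi(t,y),y)-U_{\varepsilon,\nabla\Psi(t,y)}(x_1/\varepsilon)\big\|_{(\varepsilon)}+\|\partial_t\Psi-s_\varepsilon(\nabla\Psi)\|_\infty\le C\delta\,r_\varepsilon(t),\tag{1.3}$$
$$\|\Psi(t)-s_\varepsilon(0)t\|_\infty\le C\delta,\qquad\|\nabla\Psi(t)\|_\infty\le C\delta(1+\varepsilon t)^{-1/2}.\tag{1.4}$$

For $d=1$, integrating (1.3) shows that $\Psi(t)-s_\varepsilon(0)t$ converges at rate $\delta e^{-\omega t}$. The theorem of [BR] is therefore the case $d=1$, $b=1$, $\theta$ small.

For $d\ge2$, we have $r_\varepsilon(t)\le C(1+t)^{-1/2}$ for all $\varepsilon\le1$, so the convergence is uniform in the viscosity. With $t_\varepsilon=\frac1{2\omega}\log\frac1\varepsilon$,
$$r_\varepsilon(t)\asymp e^{-\omega t}\quad(t\le t_\varepsilon),\qquad r_\varepsilon(t)\asymp\Big(\frac{\varepsilon}{t(1+\varepsilon t)}\Big)^{1/2}\quad(t\ge2t_\varepsilon).$$

**Theorem 2.** *If $d=1$, Theorem 1 remains true with $\|\cdot\|_{(\varepsilon)}$ replaced by $\|\cdot\|_\infty$ in both the hypothesis and the conclusion. The constants do not depend on $\|v_0'\|_\infty$.*

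Theorem 2 allows perturbations that oscillate arbitrarily fast or generate new shocks in the inviscid limit.

The next result shows that both the algebraic regime and the slope-dependent profile in (1.3) are necessary.

**Theorem 3.** *Let $d\ge2$, $f=(\frac{u^2-1}2,0,\dots,0)$, $b=\mathrm{Id}$ and $g=u-u^3$, so that $u_\pm=\mp1$ and $\omega=2$.*

*(i) Fix a small $\varepsilon$ and a nonincreasing function $r$. Suppose that every sufficiently small $v_0$ admits a $C^1$ phase with $\Psi(0,\cdot)=0$ for which the left side of (1.3) is at most $\|v_0\|_{(\varepsilon)}r(t)$. Then, for an absolute constant $c>0$,*
$$r(t)\ge c\,e^{-2t}+c\Big(\frac{\varepsilon}{t(1+\varepsilon t)}\Big)^{1/2}\qquad(t\ge1).$$

*(ii) For $v_0=\lambda\cos x_2$ with $\lambda>0$ small and fixed, the solutions $u^\varepsilon$ satisfy*
$$\liminf_{t\to\infty}\ \liminf_{\varepsilon\to0}\ \sup_y\ \inf_{a\in\mathbb R}\ \|u^\varepsilon(t,\cdot+a,y)-U_{\varepsilon,0}(\cdot/\varepsilon)\|_\infty>0.$$

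The upper and lower rates match except on $[t_\varepsilon,2t_\varepsilon]$. There they differ by at most a factor $C\sqrt{\log(1/\varepsilon)}$, and I do not determine the optimal rate.

### 1.4. Method

We subtract two exact solutions that describe the far fields. Such gluing is used in [DR] for inviscid shocks and in [XYY] for viscous shocks. The remainder is exponentially localized, so Sattinger's weighted spaces [S] give a one-dimensional spectral gap of order one in fast variables. The phase depends on $y$, as in [G].

We bound the slope of the front by a maximum principle for tangential derivatives, using a barrier modelled on that of Fife and McLeod [FM]. Decay follows from a Schauder-type estimate on a growing transverse length scale. The required linear bounds come from factoring a transverse heat semigroup out of the linearized flow.

## 2. Preliminaries

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $f,g,b,d,\theta$ and on an order of differentiation. They do not depend on $\varepsilon$, $\delta$ or $t$. We take $\varepsilon$ and $\delta>0$ small, independently of each other. Repeated indices are summed.

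Fix $\alpha\in(0,1)$. Let $C^a$ be the usual bounded Hölder space, or $BUC^a$ when $a$ is an integer. Writing $\xi$ for the first space variable, set
$$\varphi(\xi)=\frac1{\cosh\theta\xi},\qquad X^a=\varphi C^a,\qquad\|Z\|_a=\|Z/\varphi\|_{C^a}.$$

### 2.1. Profiles

Let $U_*$ solve $b_{11}(U_*)U_*'=f_1(U_*)$ with $U_*(0)=(u_++u_-)/2$. By (H), $U_*'<0$, and $|U_*-u_\pm|\asymp|U_*'|\asymp e^{-\kappa_\pm|\xi|}$ for $\pm\xi\ge0$. Put
$$L_*z=(b_{11}(U_*)z)''-(f_1'(U_*)z)',\qquad\ell_*(z)=\frac1{u_+-u_-}\int_{\mathbb R}z\,d\xi.$$

**Lemma 2.1.** *For small $(\varepsilon,p)$, problem (1.2) has a unique solution near $(U_*,0)$ in $(U_*+X^2(\mathbb R))\times\mathbb R$. The map $(\varepsilon,p)\mapsto(U_{\varepsilon,p}-U_*,s_\varepsilon(p))$ is smooth into $X^k(\mathbb R)\times\mathbb R$ for every $k$.*

*Proof.* The linearization of (1.2) at $(U_*,0)$, for $\varepsilon=0$ and $p=0$, is
$$X^2\times\mathbb R\ni(z,s)\mapsto(L_*z+sU_*',\,z(0))\in X^0\times\mathbb R.$$
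The equation $L_*z+sU_*'=F$ is equivalent to $s=\ell_*(F)$ together with
$$(b_{11}(U_*)z)'-f_1'(U_*)z=\int_{-\infty}^\xi(F-sU_*')\in X^1.$$
The homogeneous solutions are the multiples of $U_*'$. Since $\theta<\kappa_\pm$, variation of constants shows that every solution belongs to $X^2$. Exactly one has a prescribed value at $0$. The implicit function theorem therefore applies. Higher regularity follows by solving (1.2) for $U''$. ∎

### 2.2. Fast variables

Write $U=U_{\varepsilon,0}$ and $s=s_\varepsilon(0)=O(\varepsilon)$. Until the end of Section 8 we use the variables $t/\varepsilon-1$ and $(x-ste_1)/\varepsilon$, again denoted by $t$ and $x$. With $B'=b$, the equation becomes
$$\partial_tu=\mathcal N(u):=\partial_i\partial_jB_{ij}(u)-\partial_if_i(u)+s\partial_1u+\varepsilon g(u).\tag{2.1}$$
The data $U+v_0$ are now given at $t=-1$, and $|v_0|\le\delta$. In the setting of Theorem 1 we also have
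$$|\nabla v_0|\le\delta\mu,\qquad\mu:=\varepsilon+\varphi(x_1).$$

### 2.3. Standard parabolic theory

For small $c>0$, the constants $u_+-c$ and $u_-+c$ are a subsolution and a supersolution of (2.1). Lipschitz data with values between them generate unique global solutions, which obey the comparison principle. From time $1/2$ after the initial time, each derivative is bounded independently of the data. The gradient is bounded up to the initial time in terms of the initial Lipschitz constant. The corresponding statement holds for higher derivatives when the data are smooth. See [LSU, Chapters III–V].

For linear equations we use the maximum principle for solutions of at most exponential growth, interior $W^{2,q}$ and Schauder estimates, and the usual smoothing bounds. We also use the following estimate [Lu, §5.1]. If $\mathcal L$ is uniformly elliptic with coefficients in $C^\alpha$ and $\partial_tz=\mathcal Lz+F$, then
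$$\sup_{[0,T]}\|z\|_{C^{2+\alpha}}\le C_T\Big(\|z(0)\|_{C^{2+\alpha}}+\sup_{[0,T]}\|F\|_{C^\alpha}\Big).\tag{2.2}$$
Conjugation by $\varphi$ transfers these facts to the spaces $X^a$.

## 3. Linear estimates

Let $L=\mathcal N'(U)$, that is,
$$LZ=\partial_i\partial_j(b_{ij}(U)Z)-\partial_i(f_i'(U)Z)+s\partial_1Z+\varepsilon g'(U)Z.$$
Let $L_0$ be the part of $L$ without $y$-derivatives. Then $LU'=L_0U'=0$, and the coefficients of $L_0-L_*$ are $O(\varepsilon)$.

As $\xi\to\pm\infty$, we have $L_*\varphi/\varphi\to b_{11}(u_\pm)\theta(\theta-\kappa_\pm)<0$. Since $U_*'<0$, there are $C_1,\gamma>0$ such that
$$-C_1U_*'-L_*\varphi\ge3\gamma\varphi\quad\text{on }\mathbb R.\tag{3.1}$$
We decrease $\gamma$ below when necessary.

**Lemma 3.1.** *There is a bounded functional $\ell=\ell_*+O(\varepsilon)$ on $X^0(\mathbb R)$ with $\ell(U')=1$ such that $\Pi Z:=\ell(Z)U'$ commutes with $S(t)=e^{tL_0}$, and*
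$$\|S(t)(1-\Pi)Z\|_0+\min(1,\sqrt t)\,\|S(t)(1-\Pi)Z\|_1\lesssim e^{-\gamma t}\|Z\|_0.$$

*Proof.* First let $\varepsilon=0$. Then $S(t)$ preserves $\ell_*$ and fixes $U_*'$. For $\ell_*(Z)=0$ we use the classical antiderivative $z=\int_{-\infty}^\xi S(t)Z$. It satisfies $|z(0,\cdot)|\lesssim\varphi\|Z\|_0$ and
$$\partial_tz=\mathcal Az:=(b_{11}(U_*)z')'-f_1'(U_*)z'.$$
Set $G(u)=(u_--u)^{\theta/\kappa_-}(u-u_+)^{\theta/\kappa_+}$, so that $G(U_*)\asymp\varphi$. Both exponents lie in $(0,1)$, which gives
$$G''/G\le-c\big((u_--u)^{-2}+(u-u_+)^{-2}\big).$$
Since $|f_1(u)|\gtrsim(u_--u)(u-u_+)$ on $(u_+,u_-)$, we obtain
$$\mathcal A[G(U_*)]=(G''f_1^2/b_{11})(U_*)\le-\gamma G(U_*).$$
The maximum principle gives $|z|\lesssim e^{-\gamma t}\varphi\|Z\|_0$. Parabolic smoothing yields the claim for $\varepsilon=0$.

The operators $L_0$ and $L_*$ are sectorial with domain $X^2(\mathbb R)$, and they differ by $O(\varepsilon)$ in $\mathcal L(X^2,X^0)$. Hence $e^{L_0}-e^{L_*}=O(\varepsilon)$ on $X^0$. The Riesz projection of $e^{L_0}$ near $1$ thus has rank one and is $O(\varepsilon)$-close to $\ell_*(\cdot)U_*'$. Its range contains $U'$. The remaining spectrum lies inside a fixed circle of radius less than $1$, on which the resolvent is uniformly bounded. The estimate follows from Cauchy's formula and smoothing. ∎

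On $\mathbb R^d$, the operators $\ell$, $\Pi$ and $S(t)$ act separately for each $y$. Put $T(t)=e^{tL}$.

**Lemma 3.2.** *There is $c_0>0$ such that $T(t)=e^{c_0t\Delta_y}T_1(t)$, where $T_1$ commutes with translations in $y$ and, as operators on $X^0$,*
$$\|T_1(t)\|\lesssim1,\qquad\|(1-\Pi)T_1(t)\|+\|T_1(t)(1-\Pi)\|\lesssim(1+t)^{-1/2}.$$
*In particular, $\|\nabla_y^kT(t)\|\lesssim t^{-k/2}$.*

*Proof.* Choose $c_0$ with $b(U)\ge3c_0\mathrm{Id}$. For $j=1,2$, let $T_j$ be generated by the elliptic operator $L-jc_0\Delta_y$. Its coefficients do not depend on $y$, so $T=e^{c_0t\Delta_y}T_1$ and $T_1=e^{c_0t\Delta_y}T_2$.

By (3.1), the function
$$P=e^{-\gamma t}\varphi-C_1\gamma^{-1}(1-e^{-\gamma t})U'$$
satisfies $(\partial_t-L_0)P=e^{-\gamma t}(-C_1U'-L_0\varphi-\gamma\varphi)\ge0$. It is independent of $y$, equals $\varphi$ at $t=0$, and is $O(\varphi)$. Thus $T_1$ and $T_2$ are uniformly bounded. The factorization of $T_1$ now gives
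$$\|\nabla_y^kT_1(t)\|_{X^0\to X^1}\lesssim t^{-k/2}\qquad(t\ge1).$$

Write $L-c_0\Delta_y=L_0+M\cdot\nabla_y$, where $M$ is a first-order operator with coefficients depending only on $\xi$. Duhamel's formula gives, first on smooth data,
$$(1-\Pi)T_1(2t)=S(t)(1-\Pi)T_1(t)+\int_0^tS(\tau)(1-\Pi)\,M\cdot\nabla_y\,T_1(2t-\tau)\,d\tau,$$
$$T_1(2t)(1-\Pi)=T_1(t)S(t)(1-\Pi)+\int_0^tT_1(2t-\tau)\,M\cdot\nabla_y\,S(\tau)(1-\Pi)\,d\tau.$$
Move all $y$-derivatives onto $T_1$. In the second formula, let the $\xi$-derivative act on $S(\tau)$. For $t\ge1$, Lemma 3.1 bounds both integrands by $Ct^{-1/2}(1+\tau^{-1/2})e^{-\gamma\tau}$, which proves the claim. ∎

Every $V\in X^0$ has the decomposition
$$V=w-\psi U',\qquad w=(1-\Pi)V,\qquad\psi=-\ell(V).$$
Set
$$|V|_{\rm lo}=\|w\|_0+\|\nabla\psi\|_\infty,\qquad|V|_{\rm hi}=\|w\|_{2+\alpha}+\|\nabla\psi\|_{C^{1+\alpha}}.$$
For time-dependent $V$, define
$$\mathcal WV=(w,\nabla\psi,\partial_t\psi)\in\mathbf W:=X^{2+\alpha}(\mathbb R^d)\times C^{1+\alpha}(\mathbb R^{d-1})^{d-1}\times C^\alpha(\mathbb R^{d-1}).$$
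The norm of $\mathbf W$ is written without a subscript. The next lemma controls all of $\mathcal WV$ by the slope $\nabla\psi$ and the forcing.

**Lemma 3.3.** *There is $T_*\ge2$ with the following property. Let $V$ be a smooth solution of $\partial_tV=LV+F$ on $[0,t_1]$, bounded in $X^{2+\alpha}$. Let $\Lambda>0$ be continuous, with $\Lambda(t')\le2\Lambda(t)$ whenever $0\le t-t'\le T_*$. Then*
$$\sup_{[0,t_1]}\frac{\|\mathcal WV\|}{\Lambda}\lesssim\frac{|V(0)|_{\rm hi}}{\Lambda(0)}+\sup_{[0,t_1]}\frac{\|\nabla\psi\|_\infty+\|F\|_\alpha}{\Lambda},$$
*with a constant independent of $\Lambda$ and $t_1$.*

*Proof.* Since $LU'=0$, the expression $L(\psi U')$ involves only $\nabla\psi$ and $\nabla^2\psi$. The identity $\partial_t\psi=-\ell(LV+F)$ therefore gives
$$\|\mathcal WV\|\lesssim|V|_{\rm hi}+\|F\|_\alpha.$$

Consider a time-independent $V=w-\psi U'$. Put $\bar\psi=e^{\Delta_y}\psi$ and $\widehat V=V+\bar\psi U'$. Then $\|\widehat V\|_0\lesssim|V|_{\rm lo}$ and $\|\widehat V\|_{2+\alpha}\lesssim|V|_{\rm hi}$. Moreover,
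$$T(t)(\bar\psi U')=\bar\psi U'+\int_0^tT(\tau)L(\bar\psi U')\,d\tau,$$
so $|T(t)(\bar\psi U')|_{\rm hi}\le C_t\|\nabla\psi\|_\infty$. Consequently
$$|T(t)V|_{\rm hi}\le C_t|V|_{\rm hi}\quad(t\ge0),\qquad|T(t)V|_{\rm hi}\le C_t|V|_{\rm lo}\quad(t\ge1),$$
with $C_t$ locally bounded.

Lemma 3.2 gives $|T(t)w|_{\rm lo}\lesssim t^{-1/2}\|w\|_0$. For a large fixed $T_*$, it follows that
$$|T(T_*)V|_{\rm hi}\le|T(1)T(T_*-1)w|_{\rm hi}+|T(T_*)(\psi U')|_{\rm hi}\le\tfrac14|V|_{\rm hi}+C\|\nabla\psi\|_\infty.$$
By (2.2), the solution in the statement satisfies, for $t\ge T_*$,
$$|V(t)|_{\rm hi}\le\tfrac14|V(t-T_*)|_{\rm hi}+C\sup_{[t-T_*,t]}\big(\|\nabla\psi\|_\infty+\|F\|_\alpha\big).$$
For $t\le T_*$ we have $|V(t)|_{\rm hi}\lesssim|V(0)|_{\rm hi}+\sup_{[0,t]}\|F\|_\alpha$. Divide by $\Lambda(t)$, take the supremum, and absorb the term with coefficient $\frac14$. ∎

Any weight with $|\Lambda'/\Lambda|\lesssim\varepsilon$ is admissible in this lemma.

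## 4. The far fields

**Lemma 4.1.** *Let $v=u-U$. Then $|v|\lesssim\delta$ for $|t|\le1$, and $\|v(0)\|_{C^k}\lesssim\delta$. In the setting of Theorem 1, also*
$$|\nabla v|\lesssim\delta\mu\quad(|t|\le1),\qquad|\nabla^kv(0)|\lesssim\delta\mu\quad(k\ge1).$$

*Proof.* Subtracting the equations for $u$ and $U$ gives
$$\partial_tv-b(u):\nabla^2v-\beta\cdot\nabla v=\mathfrak c\,v,\tag{4.1}$$
where $\beta=b'(u)(\nabla u+\nabla U)-f'(u)+se_1$ and
$$\mathfrak c=\int_0^1\big(U''b_{11}'+(U')^2b_{11}''-U'f_1''+\varepsilon g'\big)(U+\tau v)\,d\tau.$$
Here $|\mathfrak c|\lesssim\mu$. The maximum principle gives $|v|\lesssim\delta$, whatever the size of $\beta$. For $t\ge-1/2$ the coefficients are uniformly smooth, so $\|v(t)\|_{C^k}\lesssim\delta$ on $[-1/4,1]$.

In the setting of Theorem 1, $\beta$ is uniformly bounded and $b(u)$ is uniformly Hölder continuous. Fix $(t_0,x_0)$ with $-1<t_0\le1$, and put $R=\sqrt{t_0+1}$ and $z=v-v_0(x_0)$. The left side of (4.1) is unchanged if $v$ is replaced by $z$, and
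$$|z(-1,x)|+R^2|\mathfrak cv|\lesssim R\,\delta\mu(x_0)\,e^{C|x-x_0|/R}.$$
Rescale parabolically by $R$. The maximum principle and the interior gradient estimate give $|\nabla v(t_0,x_0)|\lesssim\delta\mu(x_0)$. On $[-1/4,0]$, all derivatives of $\mathfrak cv$ are $O(\delta\mu)$. Taking $t_0=0$, interior Schauder estimates for $z$ give the remaining bounds. ∎

Fix smooth functions $\chi_\pm:\mathbb R\to[0,1]$ with $\chi_++\chi_-=1$ and $\chi_\pm(\xi)=1$ for $\pm\xi\ge1$.

In the setting of Theorem 2, put $h_0^\pm=v(0)$. In the setting of Theorem 1, put $\xi_\varepsilon=\theta^{-1}\log(1/\varepsilon)$ and
$$\lambda(\xi)=\xi_\varepsilon+(\xi-\xi_\varepsilon)\chi_+(\xi-\xi_\varepsilon-1),\qquad h_0^\pm(x)=v(0,\pm\lambda(\pm x_1),y).$$
We have $\lambda\ge\xi_\varepsilon$, hence $\mu(\lambda)\lesssim\varepsilon$. Thus $\|\nabla h_0^\pm\|_{C^k}\lesssim\varepsilon\delta$ in the setting of Theorem 1. In both settings,
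$$\|h_0^\pm\|_{C^k}\lesssim\delta,\qquad|\nabla^k(v(0)-h_0^\pm)|\lesssim\delta\varphi\quad\text{for }\pm x_1\ge-2,\ k\ge0.\tag{4.2}$$
Indeed, the difference vanishes for $\pm x_1\ge\xi_\varepsilon+2$, and $\mu\lesssim\varphi$ on the remaining interval. For $k\ge1$ use Lemma 4.1. For $k=0$ integrate $\partial_1v$ between $x_1$ and $\pm\lambda(\pm x_1)$.

Let $u^\pm=u_\pm+h^\pm$ be the solutions of (2.1) with $h^\pm(0)=h_0^\pm$. Set
$$\eta(t)=\delta e^{-\varepsilon\omega t}.$$

**Lemma 4.2.** *For $t\ge0$, $\|h^\pm\|_{C^k}\lesssim\eta$. In the setting of Theorem 1, $\|\nabla h^\pm\|_{C^k}\lesssim\varepsilon\eta$.*

*Proof.* Comparison with the ODE $h'=\varepsilon g(u_\pm+h)$ gives $|h^\pm|\lesssim\eta$. Each of $z=h^\pm$ and $z=\partial_jh^\pm$ solves a homogeneous linear parabolic equation with uniformly smooth coefficients. Therefore
$$\|z(t)\|_{C^k}\lesssim\|z(t-1)\|_\infty\quad(t\ge1),\qquad\|z(t)\|_{C^k}\lesssim\|z(0)\|_{C^{k+1}}\quad(t\le1).\tag{4.3}$$
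It remains to prove $\|\nabla h^\pm\|_\infty\lesssim\varepsilon\eta$.

Suppose that $\|\nabla h^\pm\|_\infty\le K\varepsilon\eta$ on $[0,t_1]$, with $K\ge1$. By (4.3), $\|\nabla^2h^\pm\|_\infty\lesssim K\varepsilon\eta$ there. The function $q=\partial_jh^\pm$ solves $\partial_tq=\mathcal N'(u^\pm)q$, whose zeroth-order coefficient is
$$\varepsilon g'(u^\pm)-\partial_i[f_i'(u^\pm)]+\partial_i\partial_k[b_{ik}(u^\pm)]\le-\varepsilon\omega+CK\varepsilon\eta.$$
Since $\int_0^\infty\varepsilon\eta=\delta/\omega$, the maximum principle gives $\|\nabla h^\pm\|_\infty\le Ce^{CK\delta}\varepsilon\eta$. Choose $K$ large, then $\delta$ small, and conclude by continuity. ∎

## 5. Modulation

Given $\psi(t,y)$, write $\widetilde z(t,\xi,y)=z(t,\xi+\psi(t,y),y)$. For $t\ge0$, define $w$ by
$$\widetilde u=U+w+H,\qquad H=\sum_\pm\chi_\pm(\xi)\widetilde h^\pm.\tag{5.1}$$
We determine $\psi$ by requiring $\ell(w)=0$ for every $(t,y)$.

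### 5.1. Existence of the phase

The difference $u-u^\pm$ solves a homogeneous linear parabolic equation with uniformly smooth coefficients. By (4.2), it is $O(e^{\mp\theta x_1})$ at $t=0$, together with its derivatives. This persists on bounded time intervals.

Let $\Phi(t,y,a)$ be the value of $\ell(w)$ when $\psi(t,y)=a$. Then $\Phi$ is smooth, and its derivatives are bounded when $(t,a)$ ranges over a bounded set. Also
$$\partial_a\Phi=\ell(E_1),\qquad E_1:=U'+\partial_\xi w+\sum_\pm\chi_\pm'\widetilde h^\pm.\tag{5.2}$$
In particular, $\ell(E_1)\ge1/2$ when $\|w\|_1$ is small.

By (4.2), $\Phi(0,y,a)=\ell(U(\cdot+a)-U)+O(\delta)$ in every $C^k$ for $|a|\le1$. The implicit function theorem gives a smooth local phase with
$$\|\psi(0)\|_{C^k}+\|w(0)\|_k\lesssim\delta.\tag{5.3}$$
Put
$$V=w-\psi U',\qquad W=\mathcal WV=(w,\nabla\psi,\partial_t\psi).$$
The phase continues as long as $\|W\|$ remains small. All the norms used below are finite and continuous in time on its interval of existence.

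### 5.2. The equation

For an arbitrary $(w,p,\sigma)\in\mathbf W$, set $D_1=\partial_\xi$ and $D_j=\partial_j-p_j\partial_\xi$ for $2\le j\le d$. Define
$$\mathcal P(z)=D_iD_jB_{ij}(z)-D_if_i(z)+(s+\sigma)\partial_\xi z+\varepsilon g(z),\qquad\mathcal G(w,p,\sigma)=\mathcal P(U+w).$$
When $(p,\sigma)=(\nabla\psi,\partial_t\psi)$, both $\widetilde u$ and $\widetilde u^\pm$ solve $\partial_tz=\mathcal P(z)$. Hence
$$\partial_tw=\mathcal G(W)+\mathcal S,\qquad\mathcal S=\mathcal P(U+w+H)-\mathcal P(U+w)-\sum_\pm\chi_\pm\mathcal P(\widetilde u^\pm).\tag{5.4}$$

The map $\mathcal G:\mathbf W\to X^\alpha$ is smooth, with uniformly bounded derivatives on the unit ball, and $\mathcal G(0)=0$. Direct linearization gives $\mathcal G'(0)W=LV+\partial_t\psi\,U'$. With $\mathcal Q=\mathcal G-\mathcal G'(0)$, we obtain
$$\partial_tV=LV+\mathcal Q(W)+\mathcal S.\tag{5.5}$$

Call a smooth map $Q$ on the unit ball of $\mathbf W$ *quadratic* if it commutes with translations in $y$, satisfies $Q(0)=0$ and $Q'(0)=0$, and has $Q''$ bounded uniformly in $\varepsilon$. Thus $\mathcal Q$ is quadratic.

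**Lemma 5.1.** *There are quadratic maps $N_1$ and $N_0$, with values in $(C^{1+\alpha})^{d-1}$ and $C^\alpha$ respectively, such that*
$$\ell(\mathcal Q(W))=\operatorname{div}_yN_1(W)+\varepsilon N_0(W).\tag{5.6}$$
*As long as $\|W\|\le1$,*
$$\|\mathcal S\|_\alpha\lesssim\eta,\qquad\|\nabla_y\mathcal S\|_\alpha\lesssim\varepsilon\eta+\eta\|\nabla_yW\|.\tag{5.7}$$

*Proof.* Since $f(u_\pm)=0$, the functions $J_i=D_jB_{ij}(U+w)-f_i(U+w)$ belong to $X^{1+\alpha}$. Integration in $\xi$ gives
$$\ell_*(\mathcal G(w,p,\sigma))=\sum_{j\ge2}\partial_j\ell_*(J_j)+s+\sigma+\varepsilon\ell_*(g(U+w)).$$
Subtract the affine parts of both sides and use $\ell-\ell_*=O(\varepsilon)$. This proves (5.6).

For $\pm\xi\ge1$, put $z=U-u_\pm+w$. Since $\mathcal P(u_\pm)=0$,
$$\mathcal S=\int_0^1\!\!\int_0^1\mathcal P''(u_\pm+\tau z+\tau'\widetilde h^\pm)[z,\widetilde h^\pm]\,d\tau\,d\tau'.$$
Every term contains a derivative of order at most two of $\widetilde h^\pm$ and one of $z$. The latter supplies the weight $\varphi$. On $|\xi|\le2$ the weight is irrelevant, and $\mathcal S$ vanishes when $\widetilde h^+=\widetilde h^-=0$. The product rule therefore gives
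$$\|\mathcal S\|_\alpha\lesssim\sum_\pm\|\widetilde h^\pm\|_{C^{2+\alpha}},\qquad\|\nabla_y\mathcal S\|_\alpha\lesssim\sum_\pm\Big(\|\nabla_y\widetilde h^\pm\|_{C^{2+\alpha}}+\|\widetilde h^\pm\|_{C^{2+\alpha}}\|\nabla_yW\|\Big).$$
Finally, $\partial_j\widetilde h=\widetilde{\partial_jh}+\partial_j\psi\,\widetilde{\partial_1h}$ for $j\ge2$. By Lemma 4.2, $\|\widetilde h^\pm\|_{C^{2+\alpha}}\lesssim\eta$ and $\|\nabla_y\widetilde h^\pm\|_{C^{2+\alpha}}\lesssim\varepsilon\eta(1+\|\nabla_yW\|)$. This proves (5.7). ∎

The right side of the evolution equation (5.4) is affine in $\partial_t\psi$, with coefficient $E_1$. Apply $\ell$ to it and use (5.3) and $\ell(E_1)\ge1/2$. This gives $\|\partial_t\psi(0)\|_{C^\alpha}\lesssim\delta$, and hence $\|W(0)\|\lesssim\delta$.

## 6. Uniform bounds

**Proposition 6.1.** *The phase exists for all $t\ge0$, and*
$$\|W(t)\|\lesssim\delta,\qquad\|\psi(t)\|_\infty\lesssim\delta/\varepsilon.$$
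*If $d=1$, then $\|W(t)\|\lesssim\eta(t)$.*

*Proof.* Suppose that $\|W\|\le\delta_1$ on $[0,t_1]$, where $\delta_1$ is a small constant.

**Step 1: dimension one.** Apply Lemma 3.3 to (5.5), with $\Lambda=\eta$. There is no term $\nabla\psi$, so
$$\sup\|W\|/\eta\le C+C\delta_1\sup\|W\|/\eta.$$
Thus $\|W\|\lesssim\eta$, and by continuity this holds globally. Integrating $\partial_t\psi$ gives $|\psi|\lesssim\delta/\varepsilon$.

**Step 2: the slope for $d\ge2$.** For $1\le j\le d$, put
$$E_j=\widetilde{\partial_ju}-\sum_\pm\chi_\pm\widetilde{\partial_jh^\pm}.$$
For $j=1$ this agrees with (5.2). For $j\ge2$, the chain rule gives
$$E_j=\partial_jw-\partial_j\psi\,E_1.\tag{6.1}$$

Let $\mathcal M=\partial_t-\mathcal P'(\widetilde u)$ and $\mathcal M^\pm=\partial_t-\mathcal P'(\widetilde u^\pm)$. These are the linearizations of (2.1) at $u$ and $u^\pm$, written in the variables $(t,\xi,y)$. They annihilate $\widetilde{\partial_ju}$ and $\widetilde{\partial_jh^\pm}$ respectively. Hence
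$$\mathcal ME_j=-\sum_\pm\big(\chi_\pm(\mathcal M-\mathcal M^\pm)+[\mathcal M,\chi_\pm]\big)\widetilde{\partial_jh^\pm}.$$
On the support of $\chi_\pm$, the difference $\widetilde u-\widetilde u^\pm$ and its first two spatial derivatives are $O(\varphi)$. The commutators are supported in $|\xi|\le1$. Lemma 4.2 therefore gives
$$|\mathcal ME_j|\le C_2\,\varepsilon\eta\,\varphi\qquad(1\le j\le d).\tag{6.2}$$

Both $E_1-U_*'$ and $\mathcal M\varphi+L_*\varphi$ are $O((\delta_1+\delta+\varepsilon)\varphi)$. So (3.1) implies
$$-C_1E_1+\mathcal M\varphi\ge2\gamma\varphi.\tag{6.3}$$

By (5.3) and (6.1), we can fix $K_0\ge2C_2/\gamma$ such that $|E_j(0)|\le K_0\delta\varphi$ for $j\ge2$. Define
$$\zeta(t)=K_0\big(\delta e^{-\gamma t}+\varepsilon\eta(t)\big),\qquad m(t)=C_1\int_0^t\zeta,\qquad P=\zeta\varphi-mE_1.$$
Then $\zeta'\ge-\gamma\zeta$ and $0\le m\le C_1K_0\delta(\gamma^{-1}+\omega^{-1})\le1$. From (6.2) and (6.3),
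$$\mathcal MP=\zeta(-C_1E_1+\mathcal M\varphi)+\zeta'\varphi-m\mathcal ME_1\ge(\gamma\zeta-C_2\varepsilon\eta)\varphi\ge|\mathcal ME_j|.$$
Also $P(0)\ge|E_j(0)|$ for $j\ge2$. The maximum principle gives $|E_j|\le P\lesssim\delta\varphi$ for these $j$.

Apply $\ell$ to (6.1). Since $\ell(\partial_jw)=0$ and $\ell(E_1)\ge1/2$, we get $\|\nabla\psi\|_\infty\lesssim\delta$. Lemma 3.3 with $\Lambda=1$ now yields
$$\sup\|W\|\le C\delta+C\delta_1\sup\|W\|.$$
By continuity, $\|W\|\lesssim\delta$ globally.

**Step 3: the position for $d\ge2$.** The solution $u$ lies below the one-dimensional solution with data $U+\delta$. By Step 1, that solution equals $U(x_1-\psi^{\rm up}(t))+O(\delta)$, with $|\psi^{\rm up}|\lesssim\delta/\varepsilon$. Evaluating at $x_1=\psi(t,y)$ gives
$$U(\psi-\psi^{\rm up})\ge U(0)-C\delta.$$
Since $U=U_*+O(\varepsilon)$ and $U_*$ is strictly decreasing, this forces $\psi-\psi^{\rm up}\le1$. Since $U'\le-c$ on $[0,1]$, it then forces $\psi-\psi^{\rm up}\le C\delta$. The data $U-\delta$ give the lower bound in the same way. ∎

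## 7. Decay in higher dimensions

Throughout this section $d\ge2$. Define a transverse length scale $\rho$ and an amplitude $A$ by
$$\rho(t)^2=1+\frac{\log(1+\varepsilon e^{2\varepsilon\omega t})}{4\omega\varepsilon},\qquad A(t)=\frac{\delta}{1+\varepsilon\rho(t)}.$$
The inequalities $x/(1+x)\le\log(1+x)\le x$ give
$$0\le(\rho^2)'\le\tfrac12,\qquad\rho'/\rho\le\varepsilon\omega,\qquad1\le\rho\lesssim e^{\varepsilon\omega t},\qquad\varepsilon\rho^2\lesssim1+\varepsilon t.\tag{7.1}$$
It follows that
$$\eta\lesssim A/\rho,\qquad\varepsilon\eta\lesssim A/\rho^2,\qquad\varepsilon A\le\delta/\rho.\tag{7.2}$$

For $z\in\mathbb R^{d-1}$, let $\mathcal D_zZ=Z(\cdot,y+z)-Z(\cdot,y)$. In any of our spaces, define
$$[Z]=\sup_z\frac{\|\mathcal D_zZ\|}{(1+|z|)^{1/2}}.$$
Then $[Z]\le2\|Z\|$ and $[Z]\lesssim\|Z\|^{1/2}\|\nabla_yZ\|^{1/2}$. A quadratic map satisfies $\nabla_yQ(W)=Q'(W)\nabla_yW$, and therefore
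$$\|\nabla_yQ(W)\|\lesssim\|W\|\|\nabla_yW\|,\qquad[\nabla_yQ(W)]\lesssim\|W\|[\nabla_yW]+\|W\|^{1/2}\|\nabla_yW\|^{3/2}.\tag{7.3}$$

**Proposition 7.1.** *For all $t\ge0$, $\|W\|\lesssim A$ and $\|\nabla_yW\|\lesssim A/\rho$.*

*Proof.* Assume that, on $[0,t_1]$,
$$[\nabla^2\psi]\le KA\rho^{-3/2},\tag{7.4}$$
where the seminorm is based on $L^\infty$, $K\ge1$ and $K^2\delta\le1$. We will recover (7.4) with a constant independent of $K$. All implicit constants below are independent of $K$.

**Step 1: interpolation.** On a ball of radius $\rho$, the function $\psi$ differs from its second-order Taylor polynomial by $O(\rho^{5/2}[\nabla^2\psi])$. Equivalence of norms on polynomials, and the same argument for $\nabla\psi$, give
$$\|\nabla\psi\|_\infty\lesssim\rho^{-1}\|\psi\|_\infty+\rho^{3/2}[\nabla^2\psi],\qquad\rho\|\nabla^2\psi\|_\infty\lesssim\|\nabla\psi\|_\infty+\rho^{3/2}[\nabla^2\psi].$$
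Note that $A\asymp\min(\delta,\delta/(\varepsilon\rho))$. Together with Proposition 6.1, this yields
$$\|\nabla\psi\|_\infty\lesssim KA,\qquad\|\nabla^2\psi\|_\infty\lesssim KA/\rho.$$

**Step 2: bounds on $W$.** Put $F=\mathcal Q(W)+\mathcal S$. We have
$$\|F\|_\alpha\lesssim\delta\|W\|+\eta,\qquad\|\nabla_yF\|_\alpha\lesssim\delta\|\nabla_yW\|+\varepsilon\eta.$$
Apply Lemma 3.3 to $V$ with weight $A$, and to $\nabla_yV$ with weight $A/\rho$. These weights are admissible by (7.1). Using (5.3) and (7.2), and absorbing the terms with a factor $\delta$, we get
$$\|W\|\lesssim KA,\qquad\|\nabla_yW\|\lesssim KA/\rho.\tag{7.5}$$
By (5.7), (7.2), (7.3) and $K^2\delta\le1$, it follows that, in $X^\alpha$,
$$\|\nabla_y\mathcal S\|\lesssim A\rho^{-2},\qquad[\nabla_yF]\lesssim\delta[\nabla_yW]+A\rho^{-3/2}.$$
Now apply Lemma 3.3 to $(1+|z|)^{-1/2}\mathcal D_z\nabla_yV$ with weight $A\rho^{-3/2}$. Take the supremum over $z$ and absorb. This gives
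$$[\nabla_yW]\lesssim KA\rho^{-3/2}.\tag{7.6}$$

**Step 3: the forcing.** By (5.6), $F=F_1+\operatorname{div}_yF_2+F_3$, where
$$F_1=(1-\Pi)\mathcal Q(W),\qquad F_2=N_1(W)U',\qquad F_3=\varepsilon N_0(W)U'+\mathcal S.$$
Use (7.3), (7.5) and (7.6), together with $K^2A\le1$ and $\varepsilon K^2A\le1/\rho$. In $X^0$, we obtain
$$[\nabla_yF]+[\nabla_yF_1]+[\nabla_yF_2]+\rho^{1/2}\|\nabla_yF_3\|\lesssim A\rho^{-3/2}.\tag{7.7}$$

**Step 4: recovering (7.4).** Fix $t\le t_1$, and write $\rho=\rho(t)$ and $A=A(t)$. If $t<\rho^2$, then (7.1) implies $\rho\lesssim1$. In that case $[\nabla^2\psi]\lesssim\delta\lesssim A\rho^{-3/2}$ by Proposition 6.1.

Otherwise,
$$V(t)=T(\rho^2)V(t-\rho^2)+\int_0^{\rho^2}T(\tau)F(t-\tau)\,d\tau.$$
Since $(\rho^2)'\le1/2$, the functions $\rho(\cdot)$ and $A(\cdot)$ are comparable on $[t-\rho^2,t]$ to their values at $t$.

*The first term.* Proposition 6.1 gives $\|V\|_0\lesssim\delta/\varepsilon$ and $\|\nabla_yV\|_0\lesssim\delta$. By Lemma 3.2, for $k=2,3$,
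$$\|\nabla_y^kT(\rho^2)V(t-\rho^2)\|_0\lesssim\rho^{1-k}\min\big(\delta,\delta/(\varepsilon\rho)\big)\lesssim A\rho^{1-k}.$$
By interpolation, this term contributes $O(A\rho^{-3/2})$ to $[\nabla_y^2V(t)]$.

*The range $0<\tau\le1$.* Here $[\nabla_y^2T(\tau)F]\lesssim\tau^{-1/2}[\nabla_yF]$. By (7.7), the contribution is again $O(A\rho^{-3/2})$.

*The range $1\le\tau\le\rho^2$.* Derivatives of the heat kernel have mean zero, so
$$\|\nabla_y^je^{c_0\tau\Delta_y}Z\|_0\lesssim\tau^{1/4-j/2}[Z]\qquad(j\ge1).$$
Apply this to $Z=\nabla_yF_1$ and $Z=\nabla_yF_2$. For $F_1$, Lemma 3.2 supplies an additional factor $\tau^{-1/2}$, because $\Pi F_1=0$. For $F_2$, the divergence supplies the same factor. Thus, for $k=2,3$,
$$\|\nabla_y^kT(\tau)F\|_0\lesssim\tau^{1/4-k/2}\Big([\nabla_yF_1]+[\nabla_yF_2]+\tau^{1/4}\|\nabla_yF_3\|_0\Big)\lesssim\tau^{1/4-k/2}A\rho^{-3/2}.$$
The contribution of this range to $\|\mathcal D_z\nabla_y^2V(t)\|_0$ is therefore at most
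$$CA\rho^{-3/2}\int_0^\infty\min\big(\tau^{-3/4},|z|\tau^{-5/4}\big)\,d\tau\lesssim A\rho^{-3/2}|z|^{1/2}.$$

Since $\psi=-\ell(V)$, we have proved $[\nabla^2\psi(t)]\le C_*A\rho^{-3/2}$, with $C_*\ge1$ independent of $K$. At $t=0$ this holds without (7.4). Choose $K=2C_*$ and $\delta\le K^{-2}$. By continuity, (7.4) holds globally, and (7.5) proves the proposition. ∎

## 8. Proofs of Theorems 1 and 2

### 8.1. The local profile for $d\ge2$

Since $\ell(U')=1$, the implicit function theorem gives a function $a(p)$, smooth uniformly in $\varepsilon$ and with $a(0)=0$, such that
$$w_p:=U_{\varepsilon,p}(\cdot+a(p))-U\quad\text{satisfies}\quad\ell(w_p)=0.$$
Put $\sigma_p=s_\varepsilon(p)-s$ and $W_p=(w_p,p,\sigma_p)$. Then $\|W_p\|\lesssim|p|$, and (1.2) says that $\mathcal G(W_p)=0$.

Fix $(t_0,y_0)$ and let $p=\nabla\psi(t_0,y_0)$. For $t\le t_0$, consider the $y$-independent quantities
$$\overline W(t)=\big(w(t,\cdot,y_0),\,p,\,\partial_t\psi(t,y_0)\big),\qquad\overline V(t)=w(t,\cdot,y_0)-w_p-\big(\psi(t,y_0)-\sigma_pt\big)U'.$$
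We have $\mathcal W\overline V=\overline W-W_p$. By (5.4), $\partial_t\overline V=L\overline V+\overline F$, where
$$\overline F=\mathcal Q(\overline W)-\mathcal Q(W_p)+\big(\mathcal G(W)|_{y=y_0}-\mathcal G(\overline W)\big)+\mathcal S|_{y=y_0}.$$
Every term in the difference of the two $\mathcal G$'s contains either a $y$-derivative of $W$ or a factor $\nabla\psi(t,y_0)-p$. Since $|\partial_t\nabla\psi|\le\|\nabla_yW\|$ and $A/\rho$ decreases,
$$|\nabla\psi(t,y_0)-p|\lesssim(t_0-t)\,A(t)/\rho(t).$$
Consequently
$$\|\overline F\|_\alpha\lesssim\delta\|\mathcal W\overline V\|+\Lambda(t),\qquad\Lambda(t):=\frac{A(t)}{\rho(t)}\Big(1+\frac{t_0-t}{2T_*}\Big).$$

This weight is admissible in Lemma 3.3, since it varies by a factor of at most $\frac32+O(\varepsilon)$ over a time $T_*$. The phase of $\overline V$ has zero gradient, and $|\overline V(0)|_{\rm hi}\lesssim\delta\lesssim\Lambda(0)$. The lemma therefore gives $\|\mathcal W\overline V(t_0)\|\lesssim\Lambda(t_0)$. In other words, for all $(t,y)$,
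$$\|w(t,\cdot,y)-w_{\nabla\psi(t,y)}\|_{X^{2+\alpha}(\mathbb R)}+|\partial_t\psi-\sigma_{\nabla\psi}|\lesssim A/\rho.\tag{8.1}$$

Let $e=w-w_{\nabla\psi}+H$. By Lemma 4.2, $|H|\lesssim\eta$ and $|\nabla H|\lesssim\eta\mu$. By Proposition 7.1, the $y$-derivatives of $w$ and of $w_{\nabla\psi}$ are $O(\varphi A/\rho)$. With (8.1) and (7.2), we conclude that
$$|e|+|\nabla e|/\mu\lesssim A/\rho.$$

To restore the normalization in (1.2), put $\psi^\sharp=\psi-a(\nabla\psi)$. Then
$$u(t,\xi+\psi^\sharp,y)=U_{\varepsilon,\nabla\psi}(\xi)+e(t,\xi-a(\nabla\psi),y).$$
The time derivative and the first two $y$-derivatives of $a(\nabla\psi)$ are $O(\|\nabla_yW\|)=O(A/\rho)$. Hence the error $e^\sharp=u(t,\xi+\psi^\sharp,y)-U_{\varepsilon,\nabla\psi^\sharp}(\xi)$ satisfies
$$|e^\sharp|+\frac{|\nabla e^\sharp|}{\mu}+|\partial_t\psi^\sharp-\sigma_{\nabla\psi^\sharp}|\lesssim\frac A\rho,\qquad|\psi^\sharp|\lesssim\frac\delta\varepsilon,\qquad|\nabla\psi^\sharp|\lesssim A.\tag{8.2}$$

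### 8.2. Dimension one

Take $\psi^\sharp=\psi$, so that $e^\sharp=w+H$. In the setting of Theorem 1, Proposition 6.1 and Lemma 4.2 give (8.2) with $A/\rho$ replaced by $\eta$. In the setting of Theorem 2, they give the same estimate without the term $|\nabla e^\sharp|/\mu$.

### 8.3. The original variables

Set $\psi^\flat=\chi_+(2t-1)\psi^\sharp$, extended by zero for $t\le0$. It equals $\psi^\sharp$ for $t\ge1$. On $[-1,1]$, the quantities $\psi^\flat$, $\partial_t\psi^\flat$, $\nabla\psi^\flat$ and $\nabla^2\psi^\flat$ are $O(\delta)$. Lemma 4.1 therefore gives the corresponding error bounds on that interval, with right side $C\delta$.

In the original variables, define
$$\Psi(t,y)=st+\varepsilon\psi^\flat(t/\varepsilon-1,y/\varepsilon).$$
The norm $\|\cdot\|_{(\varepsilon)}$ corresponds, up to fixed constants, to $\|e\|_\infty+\|\nabla e/\mu\|_\infty$ in fast variables. At fast time $t/\varepsilon-1\ge0$ we have
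$$\eta\asymp\delta e^{-\omega t},\qquad\rho^2\asymp\varepsilon^{-1}\log(1+\varepsilon e^{2\omega t}),\qquad A\asymp\delta(1+\varepsilon t)^{-1/2}.$$
This gives (1.3) and (1.4), and proves Theorems 1 and 2. ∎

## 9. Proof of Theorem 3

We work in the original variables. Substitution in (1.2) shows that
$$s_\varepsilon(p)=0,\qquad U_{\varepsilon,p}(\xi)=-\tanh(k_p\xi),\qquad2(1+|p|^2)k_p^2=k_p+\varepsilon,\quad k_p>0.$$
Write $k=k_0=\frac12+O(\varepsilon)$ and $\bar u=-\tanh(kx_1/\varepsilon)$.

**(i)** The linearized operator at $\bar u$ is $z\mapsto\varepsilon\Delta z-\partial_1(\bar uz)+(1-3\bar u^2)z$. It annihilates $1-\bar u^2$, and it maps $1$ to $-2+(k/\varepsilon+3)(1-\bar u^2)$.

Take $v_0=\lambda\cos(nx_2)$, so that $\|v_0\|_{(\varepsilon)}\le\lambda(1+n)$. With $\varepsilon$ and $n$ fixed, smooth dependence on the data gives
$$u(\tau,x)=\bar u+\lambda e^{-\varepsilon n^2\tau}\cos(nx_2)\Big(e^{-2\tau}+\tfrac12\big(\tfrac k\varepsilon+3\big)(1-e^{-2\tau})(1-\bar u^2)\Big)+o(\lambda)$$
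as $\lambda\to0^+$, uniformly in $x$ and for bounded $\tau$. Taking $n=0$ and $x_1\to+\infty$ yields $r(t)\ge e^{-2t}$.

Now fix $t\ge1$ and choose $n=(\varepsilon t)^{-1/2}$. By assumption, $|\partial_t\Psi|\le\lambda(1+n)r$. Thus $\Psi=O(\lambda)$ on $[0,2t]$ as $\lambda\to0$, and
$$|\Psi(t,0)-\Psi(2t,0)|\le\lambda(1+n)\,t\,r(t).\tag{9.1}$$
All the profiles vanish at $0$, so $|u(\tau,\Psi(\tau,0),0)|\le\lambda(1+n)r(t)$ for $\tau\ge t$. Inserting the expansion of $u$, we find for $\tau\in\{t,2t\}$ that
$$\Psi(\tau,0)/\lambda=\tfrac12e^{-\tau/t}(1-e^{-2\tau})+O(\varepsilon)+O\big(\varepsilon(1+n)r(t)\big)+o(1).$$
The two main terms differ by at least $\frac12\big(e^{-1}(1-e^{-2})-e^{-2}\big)>0.09$. Comparing with (9.1) and letting $\lambda\to0$ gives $(1+n)\,t\,r(t)\gtrsim1$. This is the stated algebraic lower bound.

**(ii)** As $\varepsilon\to0$, $u^\varepsilon$ converges in $L^1_{\rm loc}$ to the entropy solution with data $-\operatorname{sgn}x_1+\lambda\cos x_2$ [K]. For each $y$, this solution consists of a single shock. Its two states solve $z'=z-z^3$ with data $\pm1+\lambda\cos x_2$, and its speed is their average. Its position is therefore
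$$\Psi^0(t,y)=\tfrac\lambda2(1-e^{-2t})\cos x_2+O(\lambda^2).$$

The phases $\Psi^\varepsilon$ of Theorem 1 are uniformly Lipschitz. By (1.3), $u^\varepsilon$ is within $O(\lambda)+o(1)$ of $-\operatorname{sgn}(x_1-\Psi^\varepsilon)$ wherever $|x_1-\Psi^\varepsilon|\ge\sqrt\varepsilon$. Hence $\Psi^\varepsilon\to\Psi^0$ locally uniformly.

Fix $t\ge1$. For small $\varepsilon$, the mean value theorem gives a point $y$ at which $p=\nabla\Psi^\varepsilon(t,y)$ satisfies $|p|\gtrsim\lambda$. At that point $k-k_p\gtrsim\lambda^2$. Evaluating the profiles at $\xi=0$ and $\xi=1$ shows that
$$\inf_a\|U_{\varepsilon,p}-U_{\varepsilon,0}(\cdot-a)\|_\infty\gtrsim\lambda^2.$$
By (1.3), the supremum over $y$ in (ii) is at least $c\lambda^2-C\lambda r_\varepsilon(t)$. Since $r_\varepsilon(t)\to e^{-2t}$ as $\varepsilon\to0$, the claim follows. ∎
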